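# Study of the spin-Peierls transition of the frustrated Heisenberg chain in the bulk limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the adiabatic spin-Peierls model proposed by Riera and Dobry for CuGeO₃, in the bulk limit and at weak spin-lattice coupling $\lambda$. The hypothesis is that the undistorted chain is gapped and spontaneously dimerized. This is proved near the Majumdar-Ghosh point and is known numerically for frustration $\alpha>0.2411$. We prove that the low temperature response to a distortion is that of an Ising chain, with a wall weight given by the partition function of an odd ring. It follows that $T_c\sim E_s/\ln(1/\lambda)$, where $E_s$ is the soliton energy, and that the distortion follows a universal curve. If spin-1/2 solitons are the lightest excitations, we also obtain the magnetic susceptibility through the transition.

---

The aim of this work is to determine analytically the spin-Peierls transition of a Heisenberg chain with competing interactions. Riera and Dobry [1] fitted the susceptibility of CuGeO₃ with $J\approx160$ K and a second neighbor exchange $\alpha J$, $\alpha\approx0.36$. They noted that such a chain has a gap even without distortion. They computed the equilibrium distortion and $T_c$ on up to 16 sites and left the bulk limit open. We obtain that limit for $\lambda\to0$ throughout the gapped dimerized phase, with no expansion in $\alpha$.

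Klümper, Raupach and Schönfeld [2] reached the bulk limit numerically. For the gapped phase they proposed a scaling ansatz with an undetermined scaling function; see also Ref. [3]. The analytical theories of Cross and Fisher and of Orignac and Chitra [4] start from a gapless chain and give $T_c\propto\lambda$. Describing thermal solitons by an Ising chain is an idea of Refs. [5], where it is introduced as a phenomenological model. Rigorous results on the transition exist for free fermions [6]. What is new here is a proof of the Ising description from the interacting quantum Hamiltonian, with its parameters identified exactly. It determines the scaling function of Ref. [2].

We set $J=k_B=1$ and $\beta=1/T$. The Hamiltonian is $H=\sum_iH_i$, with

$$H_i=[1+(-1)^i\delta]\,\mathbf S_i\cdot\mathbf S_{i+1}+\alpha\,\mathbf S_i\cdot\mathbf S_{i+2}-hS_i^z-e. \tag{1}$$

Here $e$ is the ground state energy per site of the uniform chain, $\delta=h=0$. The field is $h=\gamma T$, with $\gamma\in[-1,1]$ fixed. Let $f(\delta)$ be the bulk free energy per site, $p=-\beta f$, and $Z_N(\delta)$ the partition function of a ring. Odd rings are always taken at $\delta=0$, and $E_N$ is their lowest energy at $h=0$. As in Ref. [1], $\delta_{eq}\ge0$ minimizes $f(\delta)+\delta^2/2\lambda$. The supremum of the temperatures with $\delta_{eq}\ne0$ is $T_c$.

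We say that the uniform chain is *gapped and dimerized* if three conditions hold.

(i) It has two pure ground states $\omega_\pm$, exchanged by the unit translation, with $m=\frac12\omega_+(\mathbf S_1\cdot\mathbf S_2-\mathbf S_0\cdot\mathbf S_1)>0$.

(ii) Each has a gap $\Delta>0$. That is, for all local $A$,

$$\omega_\pm(A^\dagger[H,A])\ge\Delta\left(\omega_\pm(A^\dagger A)-|\omega_\pm(A)|^2\right). \tag{2}$$

(iii) The only translation invariant state of zero energy density is $(\omega_++\omega_-)/2$.

We verify these conditions for $\alpha$ near $1/2$ at the end of the paper. At $\alpha=0.36$ they rest on numerical work [1,7].

**Theorem.** *Assume (i)–(iii). Then $E_s=\lim_{N\ \rm odd}E_N$ exists, and $E_s\ge\Delta/2$. For a sufficiently large absolute constant $\kappa$, define*

$$\Gamma=\frac{TZ_N}{2N},\qquad N\text{ odd},\quad\beta^\kappa\le N\le\beta^{2\kappa}. \tag{3}$$

*As $T\to0$ and $\delta\to0$, at any relative rate, $T\ln\Gamma\to-E_s$ and*

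$$f(\delta)-f(0)=\Gamma-\sqrt{m^2\delta^2+\Gamma^2}+o(|\delta|+\Gamma), \tag{4}$$

$$f(0)-f(\delta)\le(1+o(1))\,m^2\delta^2/2\Gamma. \tag{5}$$

*If in addition $\Delta>E_s$, then*

$$f(0)=-(1+o(1))\,\Gamma. \tag{6}$$

From Eqs. (4) and (5) we shall deduce that, as $\lambda\to0$,

$$\Gamma(T_c)\sim\lambda m^2,\qquad T_c\sim\frac{E_s}{\ln(1/\lambda)}, \tag{7}$$

and that, uniformly for $0<T\le T_c$,

$$\frac{\delta_{eq}(T)}{\lambda m}=\sqrt{1-y^2}+o(1),\qquad y=e^{-E_s(1/T-1/T_c)}. \tag{8}$$

For the susceptibility we also assume that spin-1/2 solitons are the lightest excitations, as found numerically for $\alpha\le1/2$ [8]. Precisely, $\Delta>E_s$, and the levels of spin $\ge3/2$ on long odd rings exceed $E_s$ by a fixed amount. Let $\chi$ be the magnetization per site divided by $h$. Taking $\lambda\to0$ at fixed $y$ and $\gamma$, and then $\gamma\to0$, we find

$$\frac{4T^2\chi(T)}{\lambda m^2}\to\begin{cases}y,&T\ge T_c,\\ y^2,&T\le T_c.\end{cases} \tag{9}$$

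In this formula $y$ and $T_c$ refer to zero field.

**The first stage** of the proof describes the ground states near a point where the chain is to be cut. We use two known consequences of Eq. (2).

- The ground state representation factorizes across any cut as $\mathcal H_L\otimes\mathcal H_R$ [9].
- Operators of unit norm on two half-chains a distance $d$ apart have connected correlation at most $Ce^{-cd}$ [10].

The construction is related to the factorizations of Refs. [11]. The letters $C,c$ denote positive constants that may change from line to line.

Let $\Omega$ be the vector of $\omega_\sigma$, $\sigma=\pm$, and let $\mu_1\ge\mu_2\ge\dots$ be its Schmidt weights across a cut. Without the terms crossing the cut, the time evolution is a product. By the Dyson series, $e^{itH}$ therefore maps the leading Schmidt product vector to a vector whose Schmidt coefficients sum to at most $e^{C|t|}$.

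Average over $t$ with a Gaussian of variance $\tau$. The gap gives $\Omega=\Psi+O(e^{-c\tau})$, where the coefficients of $\Psi$ sum to at most $Ce^{C\tau}$. Taking the scalar product with the part of $\Omega$ having $\mu_i<\theta$ gives

$$\sum_{\mu_i<\theta}\mu_i\le C\min_\tau\left(\sqrt\theta\,e^{C\tau}+e^{-c\tau}\right)\le C\theta^c. \tag{10}$$

A *window* is a set of $2r+1$ consecutive sites, say $|i|\le r$. We write $\epsilon$ for any quantity bounded by $Ce^{-c\sqrt r}$, so that powers of $r$ and square roots can be absorbed in it.

At the two edges of the window, keep the outer Schmidt vectors $\xi_i$ and $\xi'_j$ whose weights $\mu_i,\mu'_j$ are at least $\theta=e^{-\sqrt r}$. Their indices span spaces $a_\sigma$ and $b_\sigma$ of dimension at most $1/\theta$. Map $a_\sigma\otimes b_\sigma$ into the window by

$$V_\sigma|ij\rangle=(\mu_i\mu_j')^{-1/2}\langle\xi_i\otimes\xi'_j|\Omega\rangle.$$

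For a window operator $X$, the matrix elements of $V_\sigma^\dagger XV_\sigma$ are

$$(\mu_i\mu_k\mu'_j\mu'_l)^{-1/2}\,\omega_\sigma\big(|\xi_i\rangle\langle\xi_k|\,X\,|\xi'_j\rangle\langle\xi'_l|\big).$$

Let $\|X\|\le1$. Clustering, with total error $C\theta^{-4}e^{-cr}$, gives

$$V_\sigma^\dagger XV_\sigma=O(\epsilon)+\begin{cases}X^a_\sigma\otimes1,&X\text{ on sites}\le r/2,\\1\otimes X^b_\sigma,&X\text{ on sites}\ge-r/2,\\ \omega_\sigma(X),&\text{if both hold.}\end{cases} \tag{11}$$

The maps $X\mapsto X_\sigma^{a,b}$ are linear and preserve adjoints.

The two phases can be told apart within either $[-r/2,-3]$ or $[3,r/2]$. Count the singlets on even bonds spaced about $\sqrt r$ apart, and compare the count with a threshold. By clustering and $m>0$, this defines a projector $E$ with $\omega_+(1-E)\le\epsilon$ and $\omega_-(E)\le\epsilon$. Equation (11) gives $(1-E)V_+=O(\epsilon)$ and $EV_-=O(\epsilon)$. An operator $X$ on three consecutive sites commutes with one of the two choices of $E$, so $V_-^\dagger XV_+=O(\epsilon)$.

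In particular $V_+\oplus V_-$ is within $\epsilon$ of an isometry, and we replace it by that isometry. By Eq. (10),

$$\Omega=V_\sigma(\Omega^L\otimes\Omega^R)+O(\epsilon), \tag{12}$$

with unit vectors $\Omega^L\in\mathcal H_L\otimes a_\sigma$ and $\Omega^R\in b_\sigma\otimes\mathcal H_R$. Let $P_\sigma=V_\sigma V_\sigma^\dagger$. We call $\sigma$ the *label* of the window and $Q=1-P_+-P_-$ its *defect* projector. Other windows are defined by translation, so $\omega_+$ has label $(-1)^x$ at center $x$.

Now place windows at centers at least $4r$ apart. The subspace without defects is a direct sum, over labels, of products of *block* spaces

$$b_\sigma\otimes(\text{sites between two windows})\otimes a_{\sigma'}.$$

Assign the terms $H_i$ with $0\le i<n$ to the block with centers $0$ and $n$. By Eq. (11), they compress to a Hermitian operator $K_{\sigma\sigma'}$ on that block alone, up to an error $\epsilon$ that is independent of $n$. This operator is affine in $\delta$ and $h$. Likewise, a long block contains products of shorter ones, and its $K$ compresses to the sum of theirs.

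We need the low levels of these operators at $\delta=h=0$. For even $n$, Eq. (12) at both windows gives $\Omega=\mathcal V(\Omega^L\otimes\phi\otimes\Omega^R)+O(\epsilon)$. Here $\mathcal V$ is the product of the two isometries, and $\phi$ is the normalized contraction of $\mathcal V^\dagger\Omega$ with $\Omega^L\otimes\Omega^R$.

Let $I$ be the sum of the terms lying entirely between the windows, minus its mean. Only boundary terms contribute to $[H,I]$, so $\|I\Omega\|\le\|[H,I]\|/\Delta\le C$. For a unit block vector $\psi$, put $A=\mathcal V(1\otimes|\psi\rangle\langle\phi|\otimes1)\mathcal V^\dagger$. The projector $A^\dagger A$ fixes $\Omega$ up to $\epsilon$. Hence

$$\omega_\sigma(A^\dagger AI)=O(\epsilon),\qquad\omega_\sigma(A^\dagger IA)=\omega_\sigma(A^\dagger A)\langle\psi|I|\psi\rangle.$$

The projector defining $\phi$ commutes with $I$ and also fixes $\Omega$ up to $\epsilon$, so $\langle\phi|I|\phi\rangle=O(\epsilon)$. The $O(r)$ terms touching the windows are evaluated with Eqs. (11) and (12), and their outer parts cancel in the commutator. Since $\omega_\sigma(\sum_{0\le i<n}H_i)=0$, we obtain

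$$\langle\phi|K_{\sigma\sigma}|\phi\rangle=O(\epsilon),\qquad\omega_\sigma(A^\dagger[H,A])=\omega_\sigma(A^\dagger A)\langle\psi|K_{\sigma\sigma}|\psi\rangle+O(\epsilon).$$

Equation (2) now gives, uniformly in $n$,

$$K_{\sigma\sigma}\ge\Delta(1-|\phi\rangle\langle\phi|)-\epsilon. \tag{13}$$

Thus $K_{\sigma\sigma}$ has one eigenvalue $O(\epsilon)$, and the others are at least $\Delta-\epsilon$. Its lowest eigenvector is within $\epsilon$ of $\phi$, and from now on $\phi$ denotes that eigenvector.

Apply this to a block of length $2n$. Vectors whose middle window has the label opposite to that of $\omega_\sigma$ are orthogonal to $\phi$ up to $\epsilon$. Therefore blocks containing a domain wall satisfy

$$\begin{aligned}\min K_{+-}+\min K_{-+}&\ge\Delta-\epsilon&&(n\text{ even}),\\ \min K_{\sigma\sigma}&\ge\Delta/2-\epsilon&&(n\text{ odd}).\end{aligned} \tag{14}$$

By (iii), a period two state of zero energy density is dominated by $\omega_++\omega_-$. It is therefore a mixture of these two disjoint pure states. In particular each $\omega_\sigma$ is rotation invariant. Let $\hat M=-\partial_hK_{\sigma\sigma}$ be the block magnetization, for even $n$. The identities $\omega_\sigma(S^z_i)=0$ and $\omega_\sigma([S^z_{\rm tot},A])=0$ give $\|\hat M\phi\|=O(n\epsilon)$.

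**The second stage** shows that states of low energy have few defects and little entropy. To *cut* a state at a window, we measure $\{P_+,P_-,Q\}$. On the outcome $Q$, we replace the window by a fixed vector in the range of $P_+$.

Suppose that the defect probability is at most $q$, and put $\eta=r\sqrt q+\epsilon$. Each term touching the window changes its mean by $O(\sqrt q+\epsilon)$. The measurement cannot lower the entropy. The replacement lowers it by at most the binary entropy of the defect probability plus $q(2r+1)\ln2$. A cut thus costs $O(\eta)$ in energy, magnetization and entropy.

Let $\nu$ be a translation invariant state. Write $u,s,M$ for its densities of uniform chain energy, entropy and magnetization, and $q$ for its defect probability. Cut it at all multiples of an even $n\ge10r$. In each block with equal labels, measure whether the state is $\phi$. Call a block *excited* if it is not in $\phi$ or if its labels differ, and let $\pi$ be the probability of this.

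From the conditional states of the excited blocks, form three periodic product states: all blocks $++$, all blocks $--$, and blocks $+-$ and $-+$ in alternation. The last two types are equally frequent in $\nu$. Mix the three states according to their frequencies and average over translations. The resulting state $\nu'$ satisfies

$$\begin{gathered}\pi u'\le u+C\eta/n,\qquad u'\ge\Delta/3n,\qquad q\le2\pi q'+\epsilon,\\ s+|M|\le\pi(s'+|M'|)+C(1+\eta)/n+\epsilon.\end{gathered} \tag{15}$$

The first two inequalities follow from Eqs. (13) and (14). For the third, at least half of all window positions lie strictly between the cut windows. There the cut does not change $q$, and $Q\phi=O(\epsilon)$. The fourth follows from subadditivity of the entropy and the bound on $\hat M\phi$, because labels and outcomes carry entropy at most $2\ln2$ per block. The first two also give $\pi\le C(nu+\eta)$. If $\pi=0$, the primed terms are omitted.

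Let $q_r(u)$ be the largest defect probability at energy density at most $u$. It is concave in $u$. Suppose that $q_r(v)\le t$, with $v\le1/10r$, so that $q'\le t(1+u'/v)$. For $u\le tv$, Eq. (15) with $n\approx1/v$ gives $q\le Ct(t+r\sqrt q)+\epsilon$. Hence

$$q_r(tv)\le Cr^2t^2+\epsilon.$$

Use this successively with $t=r^{-4},r^{-5},\dots,r^{-19}$. For large $r$, it shows that $q_r(v)\le r^{-4}$ implies $q_r(vr^{-184})\le r^{-20}$.

We can then enlarge the window to any radius $r'\in[r,r^2]$. Cut with radius $r$ and $n=10r'$, and put the larger window in the middle of a block. Its defect probability is at most $\pi+\epsilon\le Cr^{-9}$. Thus $q_{r'}(vr^{-184})\le r'^{-4}$.

To start the iteration, fix a large $r_0$. By (iii), compactness and Eq. (12), there is $v_0>0$ with $q_{r_0}(v_0)\le r_0^{-4}$. Iterating along $r_0,r_0^2,r_0^4,\dots$ gives $q_r(v_0r^{-368})\le r^{-4}$ for every $r\ge r_0$. Consequently

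$$q_r(r^{-600})\le r^{-20}\qquad\text{for all large }r. \tag{16}$$

Let $\Phi(u)$ be the supremum of $s+|M|$ at energy density at most $u$. By spin reversal it equals the supremum of $s+M$, so it is concave. Take $r=\lfloor u^{-1/600}\rfloor$ and the largest even $n\le\Delta/6u$. Then $u'\ge2u$, and Eqs. (15) and (16) give

$$\frac{\Phi(u)}u\le(1+Cu^{c})\frac{\Phi(2u)}{2u}+C.$$

Iterating this inequality, we find for large $\beta$

$$\Phi(u)\le Cu\ln(2+1/u)\le\beta u/2+e^{-c\beta}. \tag{17}$$

The Gibbs variational principle now gives $0\le p(0)\le e^{-c\beta}$.

**The third stage** reduces the thermodynamics to $2\times2$ matrices. Open the Gibbs state of a ring, repeat it along the chain, and average over translations. Using $\omega_+$ as a trial state gives $\ln Z_N\ge-C\beta(1+N|\delta|)$. With Eq. (17), this bounds the energy density of the repeated state by

$$u\le C(|\delta|+1/N)+e^{-c\beta}. \tag{18}$$

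Take $r\in[\beta^3/2,2\beta^3]$, $\kappa=2000$, $N\ge\beta^\kappa$ and $|\delta|\le\beta^{-\kappa}$. The ring state is invariant under translation by two sites, so Eq. (16) gives defect probability $O(r^{-20})$ in each of its windows. Thus $\beta\eta=O(\zeta)$, where $\zeta=\beta^{-26}$.

For a block of length $n$ starting at an even site, define the positive matrix

$$[W_n(\delta)]_{\sigma\sigma'}={\rm Tr}\,e^{-\beta K_{\sigma\sigma'}}.$$

A block starting at an odd site has matrix $W_n(-\delta)$. For any division of the ring into $k\ge1$ blocks,

$$\ln Z_N=\ln{\rm Tr}\big(W^{(1)}\cdots W^{(k)}\big)+O(k\zeta). \tag{19}$$

For the lower bound, restrict the variational principle to states without defects. For the upper bound, cut the Gibbs state at the $k$ windows.

We first set $\delta=0$ and take $N$ as in Eq. (3). Boundary estimates give $|E_N|\le C$. Equation (16) therefore also applies to the translation average of a ground state of this ring. Cutting it once and using Eq. (14) gives $E_N\ge\Delta/2-o(1)$.

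At fixed $\gamma$ and $\beta_1=\sqrt\beta$, we have

$$e^{-\beta E_N}\le Z_N|_\beta\le e^{-(\beta-\beta_1)E_N}Z_N|_{\beta_1},\qquad\ln Z_N|_{\beta_1}\le Np|_{\beta_1}+C\beta_1\le C\beta_1.$$

Hence

$$T\ln Z_N=-E_N+O(\sqrt T). \tag{20}$$

For odd $n\ge N$, the diagonal entries of $W_n$ are the ones containing a wall. Write its eigenvalues as $\Lambda_n$ and $-(1-w_n)\Lambda_n$, so that ${\rm Tr}\,W_n=w_n\Lambda_n$. Letting $k\to\infty$ in Eq. (19) gives $\Lambda_n=e^{np+O(\zeta)}$. Evaluating $Z_{3n}$ with one block and with three gives

$$w_{3n}=[1-(1-w_n)^3]\,e^{O(\zeta)}.$$

Initially $w_N=Z_Ne^{O(\zeta)}$, which lies between $e^{-C\beta}$ and $e^{-c\beta}$. Triple $n$ until $w_n$ first reaches $\beta^{-8}$. This takes $O(\beta)$ steps, during which $w_n$ grows geometrically. Throughout these steps,

$$w_n=2ng\,[1+O(\beta^{-8})],\qquad g=\beta\Gamma. \tag{21}$$

The dependence on $\delta$ enters through the convex function

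$$G_n(\delta)=\ln\big([W_n(\delta)]_{+-}[W_n(-\delta)]_{-+}\big),$$

which satisfies $G_n''\le C(\beta n)^2$. The trace and determinant of $W_n(0)$ give

$$G_n(0)=2np(0)-w_n+O(w_n^2+\zeta). \tag{22}$$

To find its slope we use an elementary fact. If $U\ge-\varrho$ on $[-1,1]$, $U(0)\le\varrho$ and $U''\le L^2$, with $\varrho\ll L^2$, then $|U'(0)|\le2L\sqrt\varrho$.

Using the cut state $\omega_+$ as a trial state gives $G_N(\delta)\ge2\beta Nm\delta-O(\zeta)$. Restricting a block of length $3n$ to alternating labels gives $G_{3n}\ge3G_n-O(\beta\epsilon)$. Apply the fact first to $G_N-2\beta Nm\delta$ and then to each $G_{3n}-3G_n$, using Eq. (22) at zero. It shows that $G_n'(0)/2\beta n$ starts at $m+O(\sqrt\zeta)$ and changes by $O(w_n+\sqrt\zeta)$ per step. At the last step it equals $m+O(\beta^{-8})$.

Fix this last $n$, and put $w=w_n$ and $x=\beta nm\delta$. Consider $Y=W_n(\delta)W_n(-\delta)$ for $|x|\le\sqrt w$. Each entry of $W_n(\pm\delta)$ is within a factor $e^{O(|x|)}$ of its value at zero. The diagonal entries of $e^{-G_n(0)}Y$ are therefore $1\pm2x+O(x^2+w^2)$. The product of its off-diagonal entries is $w^2[1+O(|x|+w)]$. Computing the largest eigenvalue and using Eq. (19), we obtain

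$$2np(\delta)=G_n(0)+\sqrt{4x^2+w^2}+O(x^2+w^2). \tag{23}$$

With Eq. (21), this proves Eq. (4) for $|x|\le\sqrt w$.

Beyond this range, convexity gives $f(0)-f(\delta)\ge(m-o(1))|\delta|$. Conversely, by Eq. (18), limits of the Gibbs states as $T,\delta\to0$ are mixtures of $\omega_\pm$. Thus $|f'(\delta)|\le m+o(1)$, which completes the proof of Eq. (4).

Equation (4) fixes $\Gamma$ up to a factor $1+o(1)$, whichever $N$ is used in Eq. (3). Equation (20) then gives $E_N-E_{N'}=O(N^{-1/(2\kappa)})$ for odd $N\le N'\le N^2$. So $E_s$ exists and $T\ln\Gamma\to-E_s$. Since $\ln Z_N$ is convex in $\beta$, it also follows that

$$\partial_\beta\ln\Gamma\to-E_s, \tag{24}$$

where $N\approx\beta_0^{3\kappa/2}$ is held fixed and $\beta\in[\beta_0/2,2\beta_0]$, with $\beta_0\to\infty$.

**The fourth stage** is the proof of Eq. (5), which excludes a very small distortion above the transition. Put $D(\delta)=p(\delta)-p(0)$ and $\delta_*=\beta^{-3}\Gamma/m$. For $|\delta|\ge\Gamma/m$, Eq. (5) follows from Eq. (4). For $\delta_*\le|\delta|\le\Gamma/m$ it follows from Eq. (23), whose error in $D$ is then $O(\beta^{-8}g)$. For smaller $\delta$ we need to control the finite size error $e_N=|\ln Z_N-Np|$ on even rings.

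Let $|\delta|\le\Gamma/m$, so that $|x|\le w$. After a diagonal conjugation, $Y$ is symmetric. Its leading eigenvector has comparable components, and the ratio of its eigenvalues is at most $1-w$. For $k=\lceil\beta^9\rceil$, the entries of $Y^k$ therefore agree with those of a rank one matrix up to factors $1+O(e^{-\beta})$.

It follows that the trace and the largest eigenvalue of $Y^kX$ agree to the same accuracy, for any positive matrix $X$. Take $X$ to be the matrix of the rest of the ring. Equation (19) gives

$$e_N=O(\beta^{-17})\qquad\text{for even }N\ge N_1=2(k+1)n=O(\beta/g). \tag{25}$$

For very large $N$ we improve this with the quantum transfer matrix [12] and a power sum argument of Turán's type. Group the sites in pairs, and write $H$ as a sum of product operators on neighboring pairs. In the time-ordered expansion of ${\rm Tr}\,e^{-\beta H}$, the trace factorizes over pairs. Each factor is a kernel in the insertions on the two adjacent links, and it is bounded by $4C^{l}$ when there are $l$ insertions. This kernel has Hilbert-Schmidt norm at most $e^{C\beta}$. Hence

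$$\Sigma_j:=Z_{jN_1}e^{-jN_1p}=\sum_iz_i^{\,j},\qquad\sum_i|z_i|\le\Theta=e^{C\beta}.$$

Here we used that $|z_i|\le1$, which holds because $\Sigma_j=1+O(\beta^{-17})$ for all $j\ge1$.

Since ${\rm Re}\,[z/(1-z)]\ge-|z|$ for $|z|<1$, expanding $\sum_j\rho^j|\Sigma_j|^2$ gives

$$\sum_i\frac{\rho|z_i|^2}{1-\rho|z_i|^2}\le\frac{1.1}{1-\rho}+\Theta^2.$$

Take $1-\rho=1/(10\Theta^2)$. At most one $z_i$ can then have $1-|z_i|^2\le1/(100\Theta^2)$. Because $\Sigma_j$ stays near one, such a $z_i$ exists and equals one. For large multiples $N$ of $N_1$ we conclude that

$$e_N\le\exp\left(C\beta-Ne^{-C\beta}\right). \tag{26}$$

Stahl's theorem [13] states that ${\rm Tr}\,e^{A+\delta B}$, for Hermitian matrices $A,B$, is the Laplace transform in $\delta$ of a positive measure. As $Z_N(\delta)$ is even, it is a positive superposition of hyperbolic cosines. Thus $Z_N(\delta/2)-Z_N(0)\le[Z_N(\delta)-Z_N(0)]/4$. For $t=ND(\delta)$ with $e_N\le t\le1$, this implies

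$$4D(\delta/2)\le D(\delta)\,[1+C(t+e_N/t)],$$

where $e_N$ is the largest of the errors at $0$, $\delta/2$ and $\delta$. If $D(\delta)=0$ there is nothing to prove.

Start anywhere in $[\delta_*,2\delta_*]$, where $N_1D=O(\beta^{-5})$, and halve $\delta$ repeatedly.

- For the first $\beta^2$ halvings, choose $N$ so that $t$ is of order $\beta^{-5}$. By Eq. (25), the accumulated factor is $1+O(\beta^{-3})$.
- After $j\ge\beta^2$ halvings, convexity gives $D\le2^{-j}$. Choose $N\approx D^{-1/2}$. By Eq. (26), the factor is $1+O(2^{-j/2})$.

So $D(\delta)/\delta^2$ grows by a total factor of at most $1+o(1)$. This proves Eq. (5).

We turn to Eq. (6), and write $p(\beta)$ and $g(\beta)$ for the values at $\delta=0$. The trial state $\omega_+$ gives $G_n(0)\ge-O(\beta n\epsilon)$, which is negligible for $n\le e^{C\beta}$. Equations (21) and (22) then give $p\ge(1-o(1))g$.

For the converse, fix $L>0$ and choose $n$ in the tripling sequence with $\beta^{-9}\le np(\beta)\le3\beta^{-9}$. Use the same $n$ and $r$ at $\beta$ and $\beta+L$. For the $++$ block of length $2n$, let $K$ be the zero field operator, $X=-\beta K+\gamma\hat M$ and $z(\beta)={\rm Tr}\,e^X$. Then

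$$G_n(0)-O(\zeta)\le\ln z\le2np+O(\zeta).$$

In particular $X\le1$. Since $\|X\phi\|=O(n\epsilon)$, we have $\langle\phi|e^X|\phi\rangle=1+O(\zeta)$. The Golden-Thompson inequality and Eq. (13) give

$$z(\beta+L)-1\le{\rm Tr}\big(e^{-LK}e^X\big)-1\le e^{-L\Delta}[z(\beta)-1]+O(\zeta).$$

By Eqs. (21) and (22), this means

$$p(\beta+L)\le g(\beta+L)+[e^{-L\Delta}+o(1)]\,p(\beta).$$

Divide by $g(\beta+L)$ and use Eq. (24). If $\Delta>E_s$, iteration gives $\limsup p/g\le[1-e^{-L(\Delta-E_s)}]^{-1}$. Letting $L\to\infty$ completes the proof of the theorem.

**The equilibrium distortion** can now be computed. Since $|f'|\le C$, we have $\delta_{eq}\le C\lambda$. The pressure of a finite range chain is analytic in its couplings [14]. Above any fixed positive temperature, therefore, $\delta_{eq}=0$ for small $\lambda$. At lower temperatures, Eq. (5) gives $\delta_{eq}=0$ whenever $\tilde y=\Gamma/\lambda m^2$ exceeds one by a fixed amount.

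For bounded $\tilde y$, put $\delta=\lambda md$. Equation (4) gives

$$\frac{f(\delta)-f(0)+\delta^2/2\lambda}{\lambda m^2}=\frac{d^2}2-\sqrt{d^2+\tilde y^2}+\tilde y+o(1).$$

On $d\ge0$, the limiting function has its unique minimum at $d=\sqrt{1-\tilde y^2}$ if $\tilde y<1$, and at $d=0$ otherwise. Together with Eq. (24), this proves Eq. (7). It also proves Eq. (8), because $\tilde y=y+o(1)$ uniformly below $T_c$.

For the susceptibility, the estimate leading to Eq. (20) shows that levels of spin $\ge3/2$ contribute a vanishing fraction of $Z_N$. Hence $\Gamma\sim\Gamma_0\cosh(\gamma/2)$, where $\Gamma_0$ is the zero field value. By Eq. (6), the minimized free energy in units of $\lambda m^2$ tends to $-(1+\tilde y^2)/2$ for $\tilde y\le1$, and to $-\tilde y$ otherwise. It is concave in $\gamma$, so its derivative converges too. The magnetization is

$$M\sim\frac{\Gamma_0}{2T}\sinh\frac\gamma2\;\min\left(1,\frac{\Gamma_0\cosh(\gamma/2)}{\lambda m^2}\right),$$

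and Eq. (9) follows.

**Finally**, we verify (i)–(iii) near $\alpha=1/2$. At that point the zero energy states are the mixtures of the two singlet coverings, both of which are gapped [15], and $m=3/8$. By the stability theorem for broken translation symmetry [16], nearby values of $\alpha$ have two pure ground states with a uniform gap. They are obtained from the coverings by a quasi-local flow of duration $|\alpha-1/2|$. This gives (i) and (ii).

The part of the generator of this flow that crosses a given cut is bounded. The largest Schmidt weight therefore stays above $1/4$, and the constants in Eqs. (10)–(14) are uniform in $\alpha$.

The proof of Eq. (16) used (iii) only for the starting bound $q_{r_0}(v_0)\le r_0^{-4}$. That bound holds for small $v_0$ and $|\alpha-1/2|$. Indeed, by compactness, all the states concerned are close on the fixed window to the mixture of coverings, and so is $(\omega_++\omega_-)/2$. Thus Eq. (16) holds.

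For a translation invariant state of zero energy density, Eq. (15) with $n=10r$ now gives $\pi\to0$ as $r\to\infty$. Between the windows, the state therefore approaches a mixture of $\omega_\pm$. This proves (iii). Equations (4), (5), (7) and (8) are consequently unconditional on an open interval around $\alpha=1/2$.

In summary, a gapped and spontaneously dimerized chain has a universal weak coupling spin-Peierls transition. The linear law $T_c\propto\lambda$ is replaced by $T_c\sim E_s/\ln(1/\lambda)$. When spin-1/2 solitons are the lightest excitations, the activation energy of the susceptibility doubles at $T_c$. Equations (8) and (9) then combine, for $T\le T_c$, into a relation with no adjustable parameter:

$$\frac{\delta_{eq}(T)^2}{\delta_{eq}(0)^2}+\frac{\chi(T)}{\chi(T_c)}=1.$$

These results have definite limits. At $\alpha=0.36$ they depend on (i)–(iii), which we have not proved there. They retain the adiabatic, period two distortion of Ref. [1], and they do not treat the temperature dependence of the gap. They are also asymptotic in $T_c\ll E_s$, and no constant has been optimized. The uniform chain gap of about 2.4 K estimated in Ref. [1] places CuGeO₃, with $T_c\approx14$ K, outside that range. A numerical comparison with this compound still requires calculations such as those of Ref. [2].

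---

[1] J. Riera and A. Dobry, Phys. Rev. B **51**, 16098 (1995).

[2] A. Klümper, R. Raupach and F. Schönfeld, Phys. Rev. B **59**, 3612 (1999).

[3] S. K. Saha, M. Kumar and Z. G. Soos, arXiv:1907.03724.

[4] M. C. Cross and D. S. Fisher, Phys. Rev. B **19**, 402 (1979); E. Orignac and R. Chitra, Phys. Rev. B **70**, 214436 (2004).

[5] D. Khomskii, W. Geertsma and M. Mostovoy, cond-mat/9609244; M. Mostovoy and D. Khomskii, cond-mat/9703104; R. Werner and C. Gros, cond-mat/9705099.

[6] D. Gontier, A. Kouande and É. Séré, arXiv:2211.09588.

[7] K. Okamoto and K. Nomura, Phys. Lett. A **169**, 433 (1992); S. R. White and I. Affleck, Phys. Rev. B **54**, 9862 (1996).

[8] E. Sørensen, I. Affleck, D. Augier and D. Poilblanc, Phys. Rev. B **58**, R14701 (1998).

[9] T. Matsui, Rev. Math. Phys. **25**, 1350017 (2013).

[10] B. Nachtergaele and R. Sims, arXiv:0712.3318, Theorem 4.1.

[11] M. B. Hastings, J. Stat. Mech. P08024 (2007); W. De Roeck, M. Fraas and B. de O. Carvalho, arXiv:2511.14699.

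[12] M. Suzuki and M. Inoue, Prog. Theor. Phys. **78**, 787 (1987).

[13] H. R. Stahl, Acta Math. **211**, 255 (2013).

[14] H. Araki, Commun. Math. Phys. **14**, 120 (1969).

[15] I. Affleck, T. Kennedy, E. H. Lieb and H. Tasaki, Commun. Math. Phys. **115**, 477 (1988).

[16] B. Nachtergaele, R. Sims and A. Young, arXiv:2010.15337, Sec. 8.
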